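\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Reps}{\operatorname{Rep}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pairwise cyclicity]{Pairwise cyclicity for finite length representations of general linear $p$-adic groups}
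\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_1,\ldots,\Pi_n$ be non-zero finite length representations of $p$-adic general linear groups. We prove that $\Pi_1\times\cdots\times\Pi_n$ is cyclic (a quotient of a standard representation) if and only if this holds for all the products $\Pi_i\times\Pi_j$ ($i<j$) and for the product that remains when the square-irreducible factors are deleted. Thus pairwise cyclicity suffices when at most two factors, of any length and in any positions, are not square-irreducible.

The number two is optimal. We construct a pairwise cyclic triple, with two irreducible members, whose product is not cyclic.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field. Normalized parabolic induction attaches to finite length representations $\Pi_1,\ldots,\Pi_n$ of general linear groups over $F$ a product
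\[
\Pi_1\times\cdots\times\Pi_n\;,
\]
whose irreducible quotients are in general hard to find. They are evident when the product is \emph{cyclic}, that is, a quotient of a standard representation. A cyclic product is often reducible, even if its factors are irreducible, so cyclicity is naturally studied among all representations of finite length.

We are concerned with two questions.
\begin{enumerate}
\item If $\Pi_i\times\Pi_j$ is cyclic for all $i<j$, must the whole product be cyclic?
\item If not, which factors can be responsible?
\end{enumerate}

An irreducible $\pi$ is \emph{square-irreducible} if $\pi\times\pi$ is irreducible. Gurevich and M\'inguez \cite{GM} answered the first question positively when all factors are irreducible and the first $n-2$ are square-irreducible. Their proof builds on the work of Kang--Kashiwara--Kim--Oh \cite{KKKO} and on the normal sequences of Kashiwara--Kim \cite{KK}.

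For quantum affine algebras, Hernandez \cite[Theorem 1.1]{H19}, extending \cite{H10}, gave a positive answer for arbitrary simple modules, and Moura--Silva \cite{MS} supplied the converse. Through Schur--Weyl duality these results apply to products of irreducible representations. For two irreducible factors, cyclicity is the subject of conjectures of Lapid--M\'inguez \cite{LM20}, on which there has been recent progress when one factor is rigid \cite{LM26,Dro}. All of these statements concern irreducible factors.

In this note we treat factors of arbitrary length. Our main theorem, Theorem \ref{thm:main}, answers the second question: in a pairwise cyclic sequence, the square-irreducible factors may be deleted without affecting the cyclicity of the product. Hence the first question has a positive answer whenever all but two of the factors are square-irreducible (Corollary \ref{cor:two}). In comparison with \cite{GM}, the two exceptional factors need not be irreducible, and they may stand anywhere in the sequence.

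One would like to remove the remaining hypothesis, but this is impossible. Theorem \ref{thm:sharp} gives a pairwise cyclic triple $\Pi_0,\pi_1,\pi_2$, with $\pi_1,\pi_2$ irreducible, for which $\Pi_0\times\pi_1\times\pi_2$ is not cyclic. So the answer to the first question is negative, and the bound two is best possible. The example also shows that the statement of Hernandez fails as soon as a single factor is allowed to be reducible. When all factors are irreducible we claim nothing beyond \cite{H19,MS}, and our proofs do not use those papers.

We work with modules over the Yangian. The main tool is Proposition \ref{prop:crit}, which expresses the cyclicity of a tensor product through homomorphisms over the negative half of the Yangian. It is an analogue of the classical description of singular vectors in a tensor product of Lie algebra modules. A related sufficient condition is due to Gautam--Wendlandt \cite{GW}. In the main theorem we combine it with the idea, taken from \cite{KKKO}, of passing a second copy of a square-irreducible factor through the product. The example lives on twelve vertices of the quiver of Hernandez--Leclerc \cite{HL}, and is verified by computations in the spirit of \cite{FM,MY}.

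\section{Preliminaries}

\subsection{Representations of non-Archimedean $\GL_n$}

Let $\Reps$ be the direct sum, over $n\ge0$, of the categories of smooth complex finite length representations of $\GL_n(F)$. We write $\rho(a)$ for the twist of $\rho$ by $|\det|^a$. A multisegment $\m$, that is, a formal sum of segments $[a,b]_\rho$, defines a standard representation $\Sigma(\m)$ with Langlands quotient $L(\m)$.

As in \cite{GM}, $\Pi\in\Reps$ is \emph{cyclic} if it is a quotient of some $\Sigma(\m)$, and $\Cyc(\Pi_1,\ldots,\Pi_n)$ means that $\Pi_1\times\cdots\times\Pi_n$ is cyclic. The empty product is cyclic.

\subsection{The Yangian}

Let $\Y$ be the Yangian of $\mathfrak{sl}_N$, normalized as in \cite{GTW} with $\hbar=1$, and let $(c_{ij})$ be the Cartan matrix. The generators $x^\pm_{i,r}$ and $\xi_{i,r}$ ($1\le i<N$, $r\ge0$) generate subalgebras $\Y^\pm$ and $\Y^0$, and $\Y=\Y^-\Y^0\Y^+=\Y^+\Y^0\Y^-$. Put
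\[
x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1},\qquad \xi_i(u)=1+\sum_r\xi_{i,r}u^{-r-1},\qquad \tau_i=\xi_{i,1}-\tfrac12\xi_{i,0}^2\;.
\]
The elements of $\mathfrak{sl}_N\subset\Y$ are primitive. With $x_\beta^\pm\in\mathfrak{sl}_N$ denoting root vectors, we have
\begin{gather}
[\tau_i,x^\pm_{j,r}]=\pm c_{ij}\,x^\pm_{j,r+1}\;,\label{eq:tau}\\
\Delta(\tau_i)=\tau_i\otimes1+1\otimes\tau_i-\sum_{\beta>0}(\alpha_i,\beta)\,x_\beta^-\otimes x_\beta^+\;,\label{eq:cop}\\
\Delta(\xi_i(u))\equiv\xi_i(u)\otimes\xi_i(u)\mod \Y_{<0}\otimes\Y_{>0}\;.\label{eq:tri}
\end{gather}
Here $\Y_{<0}$ and $\Y_{>0}$ are spanned by the elements of negative and of positive weight. See \cite{GTW,Kn}.

All modules will be finite-dimensional. A module $X$ is \emph{cyclic} if it is generated by a non-zero $\Y^0$-eigenvector $\one_X$ that is killed by all $x^+_{i,r}$. Then $X=\Y^-\one_X$. We let $\eps_X$ be the functional that equals $1$ on $\one_X$ and vanishes on the other weight spaces. Irreducible modules are cyclic. If $A\otimes B$ is cyclic, then so are $A$ and $B$: their top weight spaces must be lines, and the submodules these lines generate have tensor product $A\otimes B$.

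The dual $M^*$ is defined so that evaluation $M^*\otimes M\to\C$ is a module map. Thus $(A\otimes B)^*=B^*\otimes A^*$ and $\Hom_\Y(X\otimes M,S)=\Hom_\Y(X,S\otimes M^*)$.

\begin{lemma}\label{lem:basic}
Let $X$ be a cyclic module and $V$ any module.
\begin{enumerate}
\item\label{it:maps} The maps $\eps_X\otimes\id:X\otimes V\to V$ and $V\to X^*\otimes V$, $w\mapsto\eps_X\otimes w$, are $\Y^-$-linear. They commute with each $\xi_i(u)$ up to a scalar function of $u$.
\item\label{it:socle} Every non-zero $\Y^-$-submodule of $X^*$ contains $\eps_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps commute with $x^-_{i,0}$. By \eqref{eq:cop} they commute with $\tau_i$ up to an additive constant. Now \eqref{eq:tau} and \eqref{eq:tri} give \eqref{it:maps}.

Let $K\subset X^*$ be the common kernel of the $x^-_{i,r}$. It is spanned by weight vectors, and it meets every non-zero $\Y^-$-submodule. A weight vector $0\neq w\in K$ generates the submodule $\Y^+\Y^0w$. This submodule contains the lowest weight vector $\eps_X$, because $\eps_X$ kills every proper submodule of $X$. Comparing weights gives $w\in\C\eps_X$.
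\end{proof}

\subsection{Residues and supports}

Let $\Gamma$ be the quiver with vertices $(i,a)$, where $1\le i<N$ and $a\in\C$, and arrows
\[
(i,a)\to(i\pm1,a+1),\qquad (i,a)\to(i,a-2)\;.
\]
If $k\to l$, we call $k$ a \emph{predecessor} of $l$, and $l$ a \emph{successor} of $k$. The \emph{height} of $(i,a)$ is $\operatorname{Re}a$.

On any module, $x_i^\pm(u)$ and $\xi_i(u)$ are rational functions of $u$ \cite{GTL}. For $k=(i,a)$, values, poles and residues ``at $k$'' are taken at $u=a/2$. For $h$ holomorphic near this point, put
\[
x_k^\pm(h)=\Res_k\big(h(u)x_i^\pm(u)\big)\;.
\]
This operator depends only on a finite jet of $h$. By interpolation, the $x_k^\pm(h)$ and the $x^\pm_{i,r}$ span the same space of operators. For $k=(i,a)$, the defining relations of $\Y$ give
\begin{gather}
[x_k^+(h),x_l^-(h')]=\delta_{kl}\Res_k(hh'\xi_i)\;,\label{eq:R1}\\
\xi_j(u)\,x_k^\pm(h)=x_k^\pm\big(h\,\zeta_{ij}(u,\cdot)^{\pm1}\big)\,\xi_j(u),\qquad \zeta_{ij}(u,z)=\frac{u-z+c_{ij}/2}{u-z-c_{ij}/2}\;,\label{eq:R2}
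\end{gather}
the latter for generic $u$. If $k\ne l$ are not joined by an arrow, they also give
\begin{equation}\label{eq:R3}
x_k^-(h)\,x_l^-(h')\in\operatorname{span}\{x_l^-(h_1)\,x_k^-(h_2)\}_{h_1,h_2}\;.
\end{equation}

An \emph{$\ell$-weight} is a joint eigenvalue of the $\xi_i(u)$. We record it as the finitely supported function $g:\Gamma\to\Z$ whose value at $k=(i,a)$ is the order of the pole at $k$ of the eigenvalue of $\xi_i(u)$. By \eqref{eq:tri}, the $\ell$-weights of a tensor product, counted with multiplicity, are the sums of those of the factors.

For a finitely supported $d:\Gamma\to\Z$, define
\[
b(d)(l)=\sum_{k\to l}d(k)-\sum_{l\to k}d(k)\;.
\]
The map $b$ is injective, as one sees at a vertex of maximal height. We identify vertices and finite sets of vertices with their indicator functions. By \eqref{eq:R2}, $x_k^\mp(h)$ shifts $\ell$-weights by $\pm b(k)$.

Let $X$ be cyclic, and let $g$ be its \emph{top} $\ell$-weight, namely that of $\one_X$. Applying \eqref{eq:tri} to $\eps_X\otimes\one_X$ and evaluating, we see that $\eps_X$ has $\ell$-weight $-g$. We write $X_d$ for the generalized eigenspace of $\ell$-weight $g+b(d)$ in $X$, and $X^*_d$ for that of $\ell$-weight $-g-b(d)$ in $X^*$. In both cases we call $d$ the \emph{degree}. Put
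\[
\Supp X=\{d: X_d\ne0\},\qquad \Supp X^*=\{d:X^*_d\ne0\}\;.
\]
Since $X=\Y^-\one_X$, and by Lemma \ref{lem:basic}\eqref{it:socle}, these spaces exhaust $X$ and $X^*$, and all degrees that occur are non-negative. The two supports are different in general.

A finitely supported $g$ is \emph{dominant} if the function $m_g(i,a)=\sum_{r\ge0}g(i,a+2r)$ is non-negative and finitely supported. Its \emph{level} is then $\sum_{(i,a)} i\,m_g(i,a)$. By Drinfeld's classification \cite{Dr88}, the dominant functions are exactly the top $\ell$-weights of irreducible modules, which we denote $V(g)$. We will need the following fact.
\begin{equation}\label{eq:height}
\text{If $g$ is supported at heights $\le H$, then so is every $d\in\Supp V(g)^*$.}
\end{equation}
Indeed, $V(g)$ is a subquotient of a tensor product of fundamental modules, with $m_g(i,a)$ factors for each vertex $(i,a)$. The dual of such a factor is an evaluation module on $\bigwedge^{N-i}\C^N$. Its degrees are Young diagrams, whose boxes are reached from $(i,a-2)$ by steps $(\pm1,-1)$.

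\subsection{Schur--Weyl duality}

Fix cuspidal representations $\rho_1,\ldots,\rho_r$, no two of which differ by an integral twist. Let $\Reps_{<N}\subset\Reps$ consist of the representations whose irreducible subquotients have a cuspidal support with fewer than $N$ terms, all of the form $\rho_j(a)$ with $a\in\Z$. Fix $c_1=1,c_2,\ldots,c_r\in\C$, distinct modulo $\Z$.

We recall the following known result. The functor is the composite of the equivalences of Bushnell--Kutzko \cite{BK93,BK99}, Lusztig \cite{Lu} and Drinfeld \cite{Dr86}, suitably normalized. For its effect on irreducible modules see \cite{Ar}. The last part is the realization of local Weyl modules as ordered tensor products of fundamental modules \cite{TG}.

\begin{proposition}\label{prop:SW}
There is an exact, fully faithful functor $\F$ from $\Reps_{<N}$ to $\Y$-modules, with essential image closed under subquotients, such that:
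\begin{enumerate}
\item $\F(\Pi\times\Pi')\cong\F(\Pi)\otimes\F(\Pi')$ whenever $\Pi$, $\Pi'$ and $\Pi\times\Pi'$ lie in $\Reps_{<N}$.
\item $\F(L(\m))=V(g)$, where each segment $[a,b]_{\rho_j}$ of $\m$ contributes $1$ to the value $m_g(b-a+1,a+b+c_j)$.
\item $\F(\Sigma(\m))$ is cyclic, and it surjects onto every cyclic module with the same top $\ell$-weight.
\end{enumerate}
In particular, a non-zero $\Pi\in\Reps_{<N}$ is cyclic if and only if $\F(\Pi)$ is.
\end{proposition}

\section{Cyclicity}

\subsection{A criterion}

\begin{definition}
For cyclic modules $X$ and $M$, let $\HH(X,M)$ be the space of vectors of $M^*$ that are killed by the annihilator of $\one_X$ in $\Y^-$.
\end{definition}

The map $\phi\mapsto\phi(\one_X)$ identifies $\Hom_{\Y^-}(X,M^*)$ with $\HH(X,M)$. This space always contains $\eps_M$.

\begin{proposition}\label{prop:crit}
For cyclic modules $X$ and $M$, the module $X\otimes M$ is cyclic if and only if $\HH(X,M)=\C\eps_M$.
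\end{proposition}

\begin{proof}
Suppose that $X\otimes M$ is not cyclic. There is then an irreducible quotient $f:X\otimes M\to S$ that kills $\one_X\otimes\one_M$. Put $\phi(x)=\eps_Sf(x\otimes\cdot)\in M^*$. The map $\phi$ is the adjoint $X\to S\otimes M^*$ of $f$, followed by $\eps_S\otimes\id$. It is therefore $\Y^-$-linear. It is non-zero, so $\phi(\one_X)\ne0$. Since $\phi(\one_X)$ vanishes on $\one_M$, it is not a multiple of $\eps_M$.

Conversely, suppose that $\HH(X,M)\ne\C\eps_M$. The commuting elements $\xi_{i,0}$ and $\tau_i$ normalize $\Y^-$, so they act on $\Hom_{\Y^-}(X,M^*)$ by commutators. Choose a joint eigenvector $\phi$ for which $\phi(\one_X)$ is not of lowest weight, and define $\lambda(x\otimes m)=\phi(x)(m)$.

By \eqref{eq:cop}, the map $\phi\otimes\id:X\otimes M\to M^*\otimes M$ commutes with $x^-_{i,0}$, and with $\tau_i$ up to an additive constant. Since evaluation is a module map, $\lambda\circ x^-_{i,0}=0$ and $\lambda\circ\tau_i\in\C\lambda$. By \eqref{eq:tau}, $\lambda\circ x^-_{i,r}=0$ for all $r$. Also $\lambda(\one_X\otimes\one_M)=0$. Thus the non-zero functional $\lambda$ kills $\Y^-(\one_X\otimes\one_M)$, and $X\otimes M$ is not cyclic.
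\end{proof}

\begin{corollary}\label{cor:supp}
If $X$ and $M$ are cyclic and $X\otimes M$ is not, then there are $0\ne d\in\Supp X\cap\Supp M^*$ and a $\Y^-$-linear map $\phi:X\to M^*$ with $\phi(\one_X)\in M^*_d$ and $\phi(X_d)=\C\eps_M$.
\end{corollary}

\begin{proof}
The operators $x_k^-(h)$ are homogeneous. So every $\Y^-$-linear map is a sum of $\Y^-$-linear maps $\phi$, each of which satisfies $\phi(X_{d'})\subset M^*_{d-d'}$ for a fixed $d$ and all $d'$. By Proposition \ref{prop:crit} there is such a $\phi\ne0$ with $d\ne0$. Its image contains $\eps_M$ by Lemma \ref{lem:basic}\eqref{it:socle}.
\end{proof}

\subsection{Cyclic modules and intertwining operators}\label{sec:R}

Let $A(s)$ be the twist of a module $A$ by the shift $u\mapsto u-s$. Drinfeld's universal $R$-matrix \cite{Dr85,GTW} gives, for all modules $A,B$, invertible intertwiners $A(s)\otimes B\to B\otimes A(s)$, which are formal series in $s^{-1}$. They are natural in $A$ and $B$, and the intertwiner of $A$ with $B\otimes B'$ is the composite of its intertwiners with $B$ and with $B'$.

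For cyclic $A,B$, let $R_{A,B}(s)$ be this intertwiner, rescaled by a scalar series so as to send $\one_A\otimes\one_B$ to $\one_B\otimes\one_A$. It sends $y(\one_A\otimes\one_B)$ to $y(\one_B\otimes\one_A)$ for all $y\in\Y$, and both vectors are polynomial in $s$. By Corollary \ref{cor:supp}, $A(s)\otimes B$ is cyclic for all but finitely many $s$. It follows that $R_{A,B}(s)$ is rational, that it is the only intertwiner with this normalization, and that its inverse is $R_{B,A}(-s)$.

We call the pair $(A,B)$ \emph{regular} if $R_{A,B}(s)$ has no pole at $s=0$. The description above shows that $(A,B)$ is regular whenever $A\otimes B$ is cyclic. If $P\otimes P$ is irreducible, then $(P,P)$ is regular and $R_{P,P}(0)=\id$.

\begin{lemma}\label{lem:iota}
Let $(A,B)$ be a regular pair of cyclic modules. The maps
\begin{align*}
\iota_1&:A^*\to(A\otimes B)^*,& \iota_1(w)(a\otimes b)&=w(a)\,\eps_B(b)\;,\\
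\iota_2&:B^*\to(A\otimes B)^*,& \iota_2(w)(a\otimes b)&=(w\otimes\eps_A)\big(R_{A,B}(0)(a\otimes b)\big)
\end{align*}
are injective and $\Y^-$-linear, and they commute with each $\xi_i(u)$ up to a scalar function.
\end{lemma}

\begin{proof}
The map $\iota_1$ is the second map of Lemma \ref{lem:basic}\eqref{it:maps}. The map $\iota_2$ is the analogous map into $(B\otimes A)^*$, followed by the transpose of a module map. Neither kills the lowest weight vector, so both are injective by Lemma \ref{lem:basic}\eqref{it:socle}.
\end{proof}

For irreducible modules, the next statement is contained in \cite{MS}.

\begin{corollary}\label{cor:delete}
If $X\otimes A\otimes Y$ is cyclic, then so is $X\otimes Y$.
\end{corollary}

\begin{proof}
The module $A\otimes Y$ is cyclic, so $(A,Y)$ is regular. The map $\iota_2$ embeds $\HH(X,Y)$ in $\HH(X,A\otimes Y)$. Apply Proposition \ref{prop:crit} to both spaces.
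\end{proof}

\section{Proof of the main theorem}

We have seen that any factor can be deleted from a cyclic product. We now show that a square-irreducible factor can be inserted at any place.

\begin{proposition}\label{prop:insert}
Let $X\otimes Y$ be cyclic, and let $P\otimes P$ be irreducible. If $(X,P)$ and $(P,Y)$ are regular, then $X\otimes P\otimes Y$ is cyclic.
\end{proposition}

\begin{proof}
Let $f:X\otimes P\otimes Y\to S$ be an irreducible quotient, and put $\lambda=\eps_S\circ f$. It is enough to prove that $\lambda(\one_X\otimes\one_P\otimes\one_Y)\ne0$, since then this vector lies in no maximal submodule.

As in the proof of Proposition \ref{prop:crit}, the map
\[
\phi:X\to(P\otimes Y)^*,\qquad \phi(x)=\lambda(x\otimes\cdot)\;,
\]
is $\Y^-$-linear, and $\phi(\one_X)\ne0$. Let $\iota_2:Y^*\to(P\otimes Y)^*$ be the embedding of Lemma \ref{lem:iota}. We will show that $\phi$ factors through $\iota_2$.

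Pass a second copy $P(s)$ across $X\otimes P\otimes Y$, and use the naturality of the universal $R$-matrix with respect to $f$. After composing with $\eps_S\otimes\eps_P$, we find that
\[
(\lambda\otimes\eps_P)\circ(\id\otimes\id\otimes R_{P,Y}(s))\circ(\id\otimes R_{P,P}(s)\otimes\id)\circ(R_{P,X}(s)\otimes\id\otimes\id)
\]
is the product of $\eps_P\otimes\lambda$ with a scalar series. Since $R_{P,X}(s)^{-1}=R_{X,P}(-s)$, the following two functionals on $X\otimes P\otimes P\otimes Y$ are proportional:
\begin{align*}
\alpha(s)&=(\eps_P\otimes\lambda)\circ(R_{X,P}(-s)\otimes\id\otimes\id)\;,\\
\beta(s)&=(\lambda\otimes\eps_P)\circ(\id\otimes\id\otimes R_{P,Y}(s))\circ(\id\otimes R_{P,P}(s)\otimes\id)\;.
\end{align*}
Both are rational in $s$, with no pole at $0$. Hence $\alpha(0)$ and $\beta(0)$ are linearly dependent. Using $R_{P,P}(0)=\id$, we obtain the equalities
\[
\alpha(0)(\one_X\otimes\one_P\otimes\cdot)=\phi(\one_X),\qquad
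\beta(0)(x\otimes p\otimes\cdot)=\iota_2\big(\lambda(x\otimes p\otimes\cdot)\big)
\]
in $(P\otimes Y)^*$. As $\iota_2$ is injective, $\beta(0)\ne0$. Thus $\alpha(0)=c\,\beta(0)$ for some $c\in\C$, and
\[
0\ne\phi(\one_X)=c\,\iota_2(w),\qquad\text{where } w=\lambda(\one_X\otimes\one_P\otimes\cdot)\in Y^*\;.
\]
Since $\iota_2$ is injective and $\Y^-$-linear, $w$ is a non-zero element of $\HH(X,Y)$. By Proposition \ref{prop:crit} it is a multiple of $\eps_Y$. Therefore $w(\one_Y)\ne0$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Pi_1,\ldots,\Pi_n\in\Reps$ be non-zero. Let $e_1<\cdots<e_t$ be the indices $e$ for which $\Pi_e$ is not a square-irreducible representation. Then $\Cyc(\Pi_1,\ldots,\Pi_n)$ holds if and only if both of the following hold:
\begin{enumerate}
\item\label{it:pairs} $\Cyc(\Pi_i,\Pi_j)$, for all $1\le i<j\le n$.
\item\label{it:rest} $\Cyc(\Pi_{e_1},\ldots,\Pi_{e_t})$.
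\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho_1,\ldots,\rho_r$ and $N$ so that $\Reps_{<N}$ contains the products of all subsequences, as well as each $\Pi_i\times\Pi_i$. By Proposition \ref{prop:SW}, we may replace $\Pi_i$ with $A_i=\F(\Pi_i)$ and $\times$ with $\otimes$. The necessity of both conditions follows by repeated use of Corollary \ref{cor:delete}.

For sufficiency, start from the cyclic module $A_{e_1}\otimes\cdots\otimes A_{e_t}$ and restore the missing factors one at a time. Let $P=A_j$ be the next one. Write the current cyclic product as $X\otimes Y$, where $X$ collects the factors of index less than $j$. Either of $X,Y$ may be the trivial module. By uniqueness, $R_{X,P}(s)$ is a composite of operators $R_{A_i,A_j}(s)$ with $i<j$. So $(X,P)$ is regular, by \eqref{it:pairs}. Likewise $(P,Y)$ is regular. Since $P\otimes P$ is irreducible, Proposition \ref{prop:insert} shows that $X\otimes P\otimes Y$ is cyclic.
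\end{proof}

\begin{corollary}\label{cor:two}
Let $n\ge2$, and let $\Pi_1,\ldots,\Pi_n\in\Reps$ be non-zero. Assume that all but at most two of them are square-irreducible. Then $\Cyc(\Pi_1,\ldots,\Pi_n)$ holds if and only if $\Cyc(\Pi_i,\Pi_j)$ holds for all $i<j$.
\end{corollary}

\begin{proof}
For $t\le2$, condition \eqref{it:rest} follows from \eqref{it:pairs}, because the factors of a cyclic product are cyclic.
\end{proof}

\section{Sharpness of the main theorem}

The plan is as follows. We find irreducible modules $M_1,M_2$ with cyclic tensor product, and an eigenvector $w\in(M_1\otimes M_2)^*$ that lies in the sum of the images of $M_1^*$ and $M_2^*$, but in neither image. We then build a cyclic module $X$ for which $w\in\HH(X,M_1\otimes M_2)$, while the spaces $\HH(X,M_j)$ remain one-dimensional.

\subsection{Multiplicity-free degrees}

Let $L=V(g)$. A \emph{word} is a vector
\[
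x^-_{k_n}(h_n)\cdots x^-_{k_1}(h_1)\one_L\;,
\]
and $k_1$ is its first letter. The words of degree $d=k_1+\cdots+k_n$ span $L_d$. For a finite set $W$ of vertices we put $g_W=g+b(W)$.

\begin{lemma}\label{lem:vanish}
Let $w\in L_d$, and let $l=(i,a)$ be a vertex with $d(l)=0$. If $h(u)\xi_i(u)w'$ has no pole at $l$ for any $w'\in\Y^+w$, then $x_l^-(h)w=0$.
\end{lemma}

\begin{proof}
Since $L$ is irreducible, it is enough to show that $x_l^-(h)w$ is killed by every product of raising operators of total degree $d+l$. Such a product has the form $E'x_l^+(h')E''$, where $l$ occurs in neither $E'$ nor $E''$. We have $x_l^+(h')E''w=0$ for reasons of degree. So by \eqref{eq:R1} the product sends $x_l^-(h)w$ to $E'\Res_l(hh'\xi_i)E''w=0$.
\end{proof}

In particular, the first letter $k$ of a non-zero word satisfies $g(k)>0$.

We say that $k\in W$ is \emph{reduced} in $W$ if every word whose degree is a subset of $W$ containing $k$ depends on the function $h$ attached to $k$ only through its value at $k$.

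\begin{lemma}\label{lem:reduced}
Let $l\in W$, and assume that all predecessors of $l$ in $W$ are reduced in $W$. Put $n(l)=g(l)+\#\{k\in W:k\to l\}$. If $n(l)\le1$, then $l$ is reduced in $W$. If $n(l)\le0$, then $L_W=0$.
\end{lemma}

\begin{proof}
Let $l=(i,a)$. Apply $\xi_i(u)$ to a word whose degree is a subset of $W\setminus\{l\}$, using \eqref{eq:R2}. The vector $\one_L$ contributes a pole of order $g(l)$ at $l$. Each predecessor of $l$, being reduced, contributes a scalar factor with a simple pole. The other letters contribute factors that are holomorphic near $l$. So the pole has order at most $n(l)$. Now apply Lemma \ref{lem:vanish} at the place where $l$ occurs in a word.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $k_1,\ldots,k_n$ be distinct vertices, and put $D_j=\{k_1,\ldots,k_j\}$. Given subsets $B(k_j)\subset D_{j-1}$, call $W\subset D_n$ admissible if $B(k)\subset W$ for all $k\in W$. Assume that for every $j$ and every admissible $W\subset D_{j-1}$,
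\[
g_W(k_j)\le1,\qquad g_W(k_j)\le0\ \text{ unless }B(k_j)\subset W,\qquad g_{D_{j-1}}(k_j)=1\;.
\]
Then there is $w\in L_{D_n}$ such that $\Y^+w$ is spanned by $\Y^0$-eigenvectors of admissible degrees. Moreover, $\Y^+w$ contains non-zero vectors of each degree $D_j$, and of each degree $k_j$ with $g(k_j)>0$.
\end{lemma}

\begin{proof}
Let $w_W$ be the word formed by the operators $x^-_k(1)$, $k\in W$, in the given order. We show by induction on $j$ that the $w_W$ with $W\subset D_j$ admissible are eigenvectors or zero, and that their span is stable under $\Y^+$.

Let $W\subset D_{j-1}$ be admissible. The space $\Y^+w_W$ lies in the span of the $w_{W'}$ with $W'\subset W$ admissible. By Lemma \ref{lem:vanish}, $x^-_{k_j}(h)w_W$ depends only on the value of $h$ at $k_j$, and it vanishes unless $W\cup\{k_j\}$ is admissible. It is therefore an eigenvector or zero, by \eqref{eq:R2}. Stability follows from \eqref{eq:R1}.

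Take $w=w_{D_n}$. By \eqref{eq:R1}, $x^+_{k_j}(1)w_{D_j}$ is a non-zero multiple of $w_{D_{j-1}}$. So every $w_{D_j}$ is non-zero and lies in $\Y^+w$. Applying $x^+_{k_{j-1}}(1),\ldots,x^+_{k_1}(1)$ in turn to $w_{D_j}$ gives a non-zero multiple of $x^-_{k_j}(1)\one_L$. If $g(k_j)>0$, then $g(k_j)=1$, and this vector is non-zero by \eqref{eq:R1}.
\end{proof}

The same proofs apply to $L^*$, with $\eps_L$ in place of $\one_L$, with $x^+$ and $x^-$ exchanged, with $-g$ in place of $g$, and with all arrows reversed. We call the resulting statements the \emph{dual forms} of the lemmas.

\subsection{Two irreducible modules}

Let $N\ge9$, and let $D$ consist of the twelve vertices
\[
\begin{array}{llll}
p_1=(5,1),&p_2=(4,2),&p_3=(4,0),&e=(2,0),\\
s_1=(6,0),&s_2=(5,-3),&s_3=(3,-3),&s_4=(2,2),\\
t_1=(6,-2),&t_2=(4,-2),&t_3=(2,-2),&t_4=(3,3).
\end{array}
\]
The arrows of $\Gamma$ between them are those of the path
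\begin{equation}\label{eq:path}
p_1\leftarrow s_1\to t_1\leftarrow s_2\to t_2\leftarrow s_3\to t_3\leftarrow e\leftarrow s_4\to t_4\leftarrow p_2\;,
\end{equation}
the arrow $p_3\to t_2$, and the triangle $p_1\to p_2\to p_3\to p_1$. Let $T$ be the tree obtained by omitting the three arrows of the triangle, and put $C=D\setminus\{p_3\}$.

Let $f:\Gamma\to\Z$ be supported on finitely many vertices $(i,a)$, all with $i\le7$, $i+a$ even and $a<H$, where $H\ge10$ is an integer. An \emph{$H$-completion} of $f$ is a dominant $g$, supported on vertices with $i\le7$, $i+a$ even and $a\le H+1$, such that $g=f$ on $D$ and $g\le f$ at all heights less than $H$. One exists, independently of $N$: for each $i\le7$, subtract a large integer at a sufficiently low vertex, and then make $\sum_ag(i,a)$ zero by assigning a value at height $H$ or $H+1$.

Let $f_1$ equal $1$ at each $s_r$, $-1$ at each $t_r$, $-3$ at each vertex outside $D$ that is joined to $D$ by an arrow, and $0$ elsewhere. Let $f_2$ agree with $f_1$, except that $f_2(p_1)=-1$ and $f_2(p_2)=1$. Fix a $20$-completion $g_1$ of $f_1$ and a $10$-completion $g_2$ of $f_2$, and put
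\[
M_1=V(g_1),\qquad M_2=V(g_2)\;.
\]

\begin{lemma}\label{lem:dualsupp}
Let $W\in\Supp M_j^*$ be a non-empty subset of $D$ that is closed under taking predecessors along the arrows \eqref{eq:path}. Then $W\supset C$. If $j=2$, then $W=D$.
\end{lemma}

\begin{proof}
We use the dual form of Lemma \ref{lem:reduced}, in which $n(l)=-g_j(l)+\#\{k\in W:l\to k\}$.

Suppose that $W$ contains no $t_r$. The first letter $k$ of a non-zero word in $M_j^*$ satisfies $g_j(k)<0$. Hence $j=2$, and every non-zero word with letters in $W$ starts with $p_1$. So $p_1$ lies in $W$, and it is reduced by Lemma \ref{lem:vanish}. Then $s_1\in W$ and $n(s_1)=0$, a contradiction.

Thus $W$ contains some $t_r$. The $t_r$ have no successors in $D$, so those in $W$ are reduced. If $e\in W$, then $e$ is reduced and $t_3\in W$. If one of $s_2,s_3,s_4$ is in $W$, then both of its successors in $D$ are in $W$, since otherwise its number $n$ would not be positive. Walking along \eqref{eq:path}, we conclude that $W$ contains all vertices from $s_1$ to $p_2$. It also contains $p_1$, since otherwise $n(s_1)=0$. Finally, if $j=2$ and $p_3\notin W$, then $n(p_2)=0$, which is impossible.
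\end{proof}

\begin{lemma}\label{lem:M1M2}
The module $M_1\otimes M_2$ is cyclic.
\end{lemma}

\begin{proof}
Write $L=M_1$ and $g=g_1$. Call $W\subset C$ \emph{closed} if it contains all predecessors in $C$ of its elements. The quiver on $C$ has no oriented cycle, and
\[
g(l)+\#\{k\in C:k\to l\}=1\qquad\text{for all }l\in C\;.
\]
Let $W\subset C$. By Lemma \ref{lem:reduced}, all vertices of $W$ are reduced, and $L_W=0$ unless $W$ is closed. By \eqref{eq:R2}, $\Y^0$ acts on $L_W$ by scalars.

We claim that every $d\in\Supp L$ supported at heights less than $20$ is a subset of $C$. Otherwise, take a counterexample $d$ with $\sum_kd(k)$ minimal. Then $d=W+l$, and $x_l^-(h)w\ne0$ for some $w\in L_W$, where $W\subset C$ is closed and either $l\notin C$ or $l\in W$.

Suppose that $l\notin C$. Then $g_{W'}(l)\le0$ for all closed $W'$. For $l\notin D$ this follows from the choice of $f_1$. For $l=p_3$ it holds because a closed set containing $p_2$ contains $p_1$. So Lemma \ref{lem:vanish} gives a contradiction.

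Suppose that $l=(i,a)\in W$. By minimality, the raising operators at vertices other than $l$ kill $L_d$. As $L$ is irreducible, we reach a contradiction once we show that
\begin{equation}\label{eq:twice}
x_l^+(h')x_l^-(h)w=x_l^-(h)x_l^+(h')w+\Res_l(hh'\xi_i)w
\end{equation}
vanishes for all $h'$. If $l$ has a successor in $W$, then $W\setminus\{l\}$ is not closed and $g_W(l)\le0$, so both terms vanish. If not, then in a non-zero word of degree $W$ no letter after $l$ is joined to $l$ by an arrow. By \eqref{eq:R3}, $w=x_l^-(1)w_0$ with $w_0\in L_{W\setminus\{l\}}$. The eigenvalue of $\xi_i(u)$ on $w_0$ has a simple pole at $l$, with residue $\gamma$, say. The residue on $w$ is $-\gamma$, because $\zeta_{ii}(z,z)=-1$. The two terms in \eqref{eq:twice} are therefore $\gamma\,h(l)h'(l)w$ and its negative. This proves the claim.

Now let $0\ne d\in\Supp M_1\cap\Supp M_2^*$. By \eqref{eq:height} and the claim, $d$ is a closed subset of $C$. This contradicts Lemma \ref{lem:dualsupp}. So there is no such $d$, and Corollary \ref{cor:supp} applies.
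\end{proof}

Put $V=(M_1\otimes M_2)^*$. Lemma \ref{lem:iota} gives $\Y^-$-linear embeddings $\iota_j:M_j^*\to V$, which preserve degrees and $\Y^0$-eigenvectors.

\begin{lemma}\label{lem:w}
There is $w\in V_D$, lying in neither $\iota_1(M_1^*)$ nor $\iota_2(M_2^*)$, such that $\Y^-w$ is spanned by $\Y^0$-eigenvectors whose degrees are subsets of $D$ closed under taking successors in $T$.
\end{lemma}

\begin{proof}
We apply the dual form of Lemma \ref{lem:chain} to $M_1^*$ and to $M_2^*$. Order $D$ as follows:
\begin{align*}
j=1:&\qquad t_4,\ p_2,\ p_1,\ t_2,\ p_3,\ t_1,\ t_3,\ e,\ s_1,\ s_2,\ s_3,\ s_4\;;\\
j=2:&\qquad t_1,\ t_2,\ t_3,\ t_4,\ p_3,\ p_2,\ p_1,\ e,\ s_1,\ s_2,\ s_3,\ s_4\;.
\end{align*}
Let $B(k)$ be the set of successors of $k$ in $T$, with one addition: for $j=1$ we add $p_2$ to $B(p_1)$, and for $j=2$ we add $p_3$ to $B(p_2)$.

Let $W$ be an admissible set of vertices listed before $k$. Write $[l]=1$ if $l\in W$, and $[l]=0$ otherwise. The pole order $-g_j(k)-b(W)(k)$ equals $1$ for $k=t_r$, and $[t_3]$ for $k=e$. For $k=s_r$ it equals $[l]+[l']-1$, where $l,l'$ are the two successors of $s_r$ in $T$. At the remaining vertices it is given by
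\[
\begin{array}{c|ccc}
&p_1&p_2&p_3\\\hline
j=1&[p_2]&[t_4]&[t_2]+[p_1]-[p_2]\\
j=2&1+[p_2]-[p_3]&[t_4]+[p_3]-1&[t_2]
\end{array}
\]
Admissibility gives $[p_1]\le[p_2]$ for $j=1$, and $[p_2]\le[p_3]$ for $j=2$. So the hypotheses of the lemma hold, and we obtain vectors $w_j\in(M_j^*)_D$. Put $w=\iota_1(w_1)+\iota_2(w_2)$. The assertion on $\Y^-w$ follows.

The space $\Y^-w_1$ contains a non-zero vector of degree $\{t_4,p_2\}$. This degree is not in $\Supp M_2^*$, by the dual form of Lemma \ref{lem:reduced}. Hence $\iota_1(w_1)\notin\iota_2(M_2^*)$, and so $w\notin\iota_2(M_2^*)$. Likewise, $\Y^-w_2$ contains a non-zero vector of degree $p_1$. This degree is not in $\Supp M_1^*$, because $g_1(p_1)=0$. Hence $w\notin\iota_1(M_1^*)$.
\end{proof}

\subsection{The reducible module}

Call a vertex \emph{low} if its height is less than $30$, and a degree \emph{low} if it is supported on low vertices. By \eqref{eq:height}, all degrees of $M_1^*$, $M_2^*$ and $V$ are low. For $W\subset D$, let $q_W=-g_1-g_2-b(W)$ be the $\ell$-weight of $V_W$. Fix a $30$-completion $g_0$ of the function
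\[
k\mapsto-\max\Big(0,\ \max_{W\subset D}q_W(k)\Big)\;.
\]

\begin{lemma}\label{lem:X}
There are a reducible cyclic module $X$ with top $\ell$-weight $g_0+q_D$ and a $\Y^-$-linear map $\psi:X\to V$, such that $\psi(\one_X)=w$ and $\psi$ is injective on $X_d$ for every low $d$.
\end{lemma}

\begin{proof}
Let $S=V(g_0)$ and $\psi=\eps_S\otimes\id:S\otimes V\to V$. Give the degree $d$ to the $\ell$-weight $g_0-g_1-g_2-b(d)$ of $S\otimes V$. The degrees that occur are the differences $d'-d''$, with $d'\in\Supp V$ and $d''\in\Supp S$. Since $g_0\le0$ at low vertices, no non-zero $d''$ is low.

Let $\widetilde V\subset S\otimes V$ be the sum of the spaces of low degree. Then $\dim\widetilde V=\dim V$. By Lemma \ref{lem:basic}\eqref{it:maps}, the surjection $\psi$ preserves degrees, so it maps $\widetilde V$ bijectively onto $V$. Eigenvectors correspond under this bijection. Let $\tilde w\in\widetilde V$ be the eigenvector that corresponds to $w$.

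We claim that $x_k^+(h)\tilde w=0$ for all $k$ and $h$. If $k$ is not low, the degree $D+k$ does not occur. Let $k=(i,a)$ be low, so that $x_k^+(h)\tilde w\in\widetilde V$. By Lemma \ref{lem:basic}\eqref{it:socle}, it is enough to show that $Ex_k^+(h)\tilde w=0$ for every product $E$ of lowering operators of total degree $D+k$. The vector $E\tilde w\in\widetilde V$ has degree $-k$, so it is zero. By \eqref{eq:R1}, $Ex_k^+(h)\tilde w$ is therefore a linear combination of vectors
\[
E'\Res_k(hh'\xi_i)\,E''\tilde w\;,
\]
where $E',E''$ are subproducts of $E$. By Lemma \ref{lem:w}, each $E''\tilde w$ is zero or an eigenvector of $\ell$-weight $g_0+q_W$, for some $W\subset D$. As $g_0(k)+q_W(k)\le0$, the residues vanish. This proves the claim.

Thus $X=\Y\tilde w$ is cyclic, with $\one_X=\tilde w$. For low $d$ we have $X_d\subset\widetilde V$, so the restriction of $\psi$ has the required properties. Finally, $\psi(X_D)\ne0$ by Lemma \ref{lem:basic}\eqref{it:socle}, whereas $g_0+q_D\le0$ on $D$. By Lemma \ref{lem:vanish}, $X$ cannot be irreducible.
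\end{proof}

\begin{theorem}\label{thm:sharp}
There are a reducible $\Pi_0\in\Reps$ and irreducible $\pi_1,\pi_2\in\Reps$ such that $\Cyc(\Pi_0,\pi_1)$, $\Cyc(\Pi_0,\pi_2)$ and $\Cyc(\pi_1,\pi_2)$ hold, but $\Cyc(\Pi_0,\pi_1,\pi_2)$ does not. They may be taken with cuspidal support among the integral twists of any given cuspidal representation.
\end{theorem}

\begin{proof}
The module $M_1\otimes M_2$ is cyclic by Lemma \ref{lem:M1M2}. By Lemma \ref{lem:X}, the space $\HH(X,M_1\otimes M_2)$ contains the vector $w\neq0$, of degree $D$. So $X\otimes M_1\otimes M_2$ is not cyclic, by Proposition \ref{prop:crit}.

Suppose that $X\otimes M_j$ is not cyclic, and take $d$ and $\phi:X\to M_j^*$ as in Corollary \ref{cor:supp}. The degree $d$ is low, so $\psi$ embeds $X_d$ in the part of $\Y^-w$ of degree $D-d$. By Lemma \ref{lem:w}, $d$ is a non-empty subset of $D$ closed under taking predecessors in $T$. It contains $C$ by Lemma \ref{lem:dualsupp}, and hence also the predecessor $p_3$ of $t_2$. Thus $d=D$.

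The space $X_D$ embeds in the line $V_0$, and both $\psi$ and $\iota_j\phi$ are non-zero on it. So $\psi-c\,\iota_j\phi$ vanishes on $X_D$ for some $c\in\C$. The image of this map is a $\Y^-$-submodule of $V$ that meets $V_0$ trivially. It is zero, by Lemma \ref{lem:basic}\eqref{it:socle}. Hence $w=\psi(\one_X)$ lies in $\iota_j(M_j^*)$, contrary to Lemma \ref{lem:w}. We conclude that $X\otimes M_1$ and $X\otimes M_2$ are cyclic.

It remains to return to $p$-adic groups. The top $\ell$-weights $g_0+q_D$, $g_1$ and $g_2$ do not depend on $N$, and they are supported on vertices $(i,a)$ with $i+a$ even. Choose $N$ larger than the sum of their levels, and let $\rho_1$ be the given cuspidal representation. By Proposition \ref{prop:SW}, each of $X,M_1,M_2$ is a quotient of the image of a standard representation. Hence $X=\F(\Pi_0)$ and $M_j=\F(\pi_j)$, with $\Pi_0\times\pi_1\times\pi_2\in\Reps_{<N}$. The same proposition transfers the four assertions on cyclicity.
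\end{proof}

\begin{remark}
By Corollary \ref{cor:two}, neither $\pi_1$ nor $\pi_2$ is square-irreducible. The inverse transpose automorphism reverses products and preserves standard representations, so there is also a counterexample whose only reducible factor comes last. We do not know whether there is one whose only reducible factor is the middle one.
\end{remark}

\end{document}
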